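\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{remarks}[equation]{Remarks}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\hhat}{\widehat{h}}
\renewcommand{\l}{\lambda}
\DeclareMathOperator{\Prep}{Prep}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title[Simultaneously preperiodic points]{Simultaneously preperiodic points for families of polynomials: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Ghioca, Hsia and Tucker decides when two points $a(\l)$ and $b(\l)$ are preperiodic for a polynomial $f_\l$ at infinitely many parameters $\l\in\C$. We prove it by computing one Vandermonde determinant in two ways. The proof uses no equidistribution, potential theory or canonical heights, and it treats algebraic and transcendental coefficients together.
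\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

By Raynaud's solution \cite{Ray} of the Manin-Mumford conjecture, a curve in a complex abelian variety meets the torsion subgroup in a finite set unless it is a torsion translate of an elliptic curve. Masser and Zannier \cite{MZ} found a counterpart in families: on the Legendre curve $y^2=x(x-1)(x-\l)$, the points with abscissas $2$ and $3$ are torsion together for only finitely many $\l$. Since torsion points are the points with finite orbit under doubling, the same question makes sense for any family of maps. Baker and DeMarco \cite{BD11} answered it for $x^d+\l$ and two constant starting points. Ghioca, Hsia and Tucker \cite{GHT} then considered moving starting points and arbitrary families in normal form,
\begin{equation}
\label{family}
f_\l(x)=x^d+\sum_{i=0}^{d-2}c_i(\l)x^i,\qquad d\ge2,\quad c_i\in\C[\l].
\end{equation}
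Our purpose is to give a short proof of their main result.

\begin{thm}[{\cite[Theorem 2.3]{GHT}}]
\label{main}
Let $f_\l$ be as in \eqref{family} and let $a,b\in\C[\l]$. Suppose that, for some integers $k,\ell\ge0$,
\begin{enumerate}
\item[(i)] the polynomials $f_\l^k(a(\l))$ and $f_\l^\ell(b(\l))$ have a common degree $m\ge1$ and a common leading coefficient;
\item[(ii)] $m\ge\deg c_i$ for $i=0,\dots,d-2$.
\end{enumerate}
Then the set of $\l\in\C$ at which $a(\l)$ and $b(\l)$ are both preperiodic for $f_\l$ is infinite if and only if $f_\l^k(a(\l))=f_\l^\ell(b(\l))$ in $\C[\l]$.
\end{thm}

\begin{remarks}
(a) Condition (ii) is written $m\ge m_r$ in \cite{GHT}. Constant families are allowed.

(b) The inequality $m\ge1$ follows from (ii) unless the family is constant. In that case it is assumed in \cite{GHT} as well, in the remarks after the theorem. It cannot be dropped, as $f_\l(x)=x^2$ and $a=b=2$ show.
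\end{remarks}

Taking $k=\ell=1$, we recover the theorem of Baker and DeMarco.

\begin{cor}[{\cite[Theorem 1.1]{BD11}}]
Two complex numbers $a$ and $b$ are simultaneously preperiodic for infinitely many of the maps $x^d+\l$ if and only if $a^d=b^d$.
\end{cor}

The proof in \cite{GHT} follows the strategy of \cite{BD11}. Equidistribution on the Berkovich line \cite{BR} shows that the generalized Mandelbrot sets of $a$ and $b$ coincide, and a study of B\"ottcher coordinates turns this into an identity of polynomials. Transcendental coefficients require a second argument, based on Benedetto's theorem over function fields \cite{Ben05}. Equidistribution is also the basis of the more general theorems of Baker and DeMarco \cite[Theorem 1.3]{BD13} and of Favre and Gauthier \cite{FG}, and of the quantitative results of Fili \cite{Fili} and Fu \cite{Fu}. The elementary arguments we know of are those of Buff \cite{Buff} and Huguin \cite{Hug}, which determine the common parameters for $x^2+\l$ when the two starting points are integers.

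Our proof rests on the following observation. After a normalization, $a$ and $b$ are monic of the same degree; suppose they are distinct. The polynomial $f_\l^n(a(\l))-f_\l^n(b(\l))$ has leading coefficient $d^n\gamma$ with $\gamma\ne0$ fixed, and its values at the common preperiodic parameters are bounded independently of $n$. Dividing by $d^n\gamma$ therefore gives a \emph{monic} polynomial which is very small at these parameters and at their conjugates. This division introduces denominators. But we also have the monic polynomial $f_\l^n(a(\l))$, whose values at the same parameters have a denominator independent of $n$. The Vandermonde determinant of the parameters can be computed from either polynomial. Suitably scaled, it is integral by one computation and small by the other, so there cannot be many parameters.

The determinant argument is the classical one behind Fekete's theorem \cite{Fek} on algebraic integers whose conjugates lie in a set of capacity less than $1$. It was used in polynomial dynamics by Baker and Hsia \cite{BH} and by Benedetto \cite[\S4]{Ben07}, who also rewrites the Vandermonde matrix in a basis of monic polynomials adapted to the dynamics. Measuring elements of a finitely generated field by a family of complex embeddings is the idea underlying Moriwaki's heights \cite{Mor}; we need only a crude form of it. The formula for the degrees of the iterates and the boundedness of the Mandelbrot sets are in \cite{GHT}, and we reprove what we use. What we have not seen elsewhere is the use of the factor $d^n$, which takes the place of both equidistribution and the analysis of B\"ottcher coordinates.

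Section~\ref{notation} fixes notation and proves two lemmas on absolute values. Section~\ref{dynamics} contains the two facts we need about iteration. The direct implication of Theorem~\ref{main} is proved in Section~\ref{direct} and the converse in Section~\ref{converse}. Section~\ref{further}, which is not needed for Theorem~\ref{main}, extends the argument to points of small height.

\section{Notation and preliminaries}
\label{notation}

For $a\in\C[\l]$ we write $a_n(\l):=f_\l^n(a(\l))$, and we let $\Prep(a)$ be the set of $\l\in\C$ for which the orbit $\{a_n(\l):n\ge0\}$ is finite. Then $\Prep(a_k)=\Prep(a)$, so in Theorem~\ref{main} we may replace $a$ and $b$ by $a_k$ and $b_\ell$. After a substitution $\l\mapsto\rho\l$ with $\rho\in\C^*$, we may assume for the rest of the paper that
\begin{equation}
\label{normalization}
\text{$a$ and $b$ are monic of degree $m\ge1$, and $\deg c_i\le m$ for all $i$.}
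\end{equation}
We must show that $\Prep(a)\cap\Prep(b)$ is infinite if and only if $a=b$.

Let $K\subset\C$ be the algebraic closure of the field generated by the coefficients of $a$, $b$ and the $c_i$. Choose a transcendence basis $t_1,\dots,t_p$ of $K$ over $\Q$, possibly empty, and put $R:=\Z[t_1,\dots,t_p]$ and $F:=\Q(t_1,\dots,t_p)$. We use two sets of absolute values on $K$:
\begin{itemize}
\item $\Omega_0$ consists of the nonarchimedean absolute values $|\cdot|_v$ with $|t_j|_v\le1$ for all $j$;
\item $\Omega_\infty$ consists of the absolute values $|x|_v=|\sigma(x)|$, where $\sigma:K\to\C$ is a field embedding with $|\sigma(t_j)|\le1$ for all $j$.
\end{itemize}
For each $r\in R$, we have $|r|_v\le1$ on $\Omega_0$, and $|r|_v$ is bounded on $\Omega_\infty$.

We call a set $X\subset K$ \emph{globally bounded} if there are a nonzero $D\in R$ and a real number $C\ge1$ such that every $x\in X$ satisfies
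\begin{equation}
\label{bounded}
|Dx|_v\le1\quad(v\in\Omega_0),\qquad |Dx|_v\le C\quad(v\in\Omega_\infty).
\end{equation}
When $K=\Qbar$, this says that the elements of $X$ have a common denominator and uniformly bounded conjugates.

\begin{lemma}
\label{closure}
Finite subsets of $K$ are globally bounded. If $X$ and $Y$ are globally bounded, then so are $X\cup Y$, $\{x-y: x\in X,\ y\in Y\}$ and $\{xy:x\in X,\ y\in Y\}$.
\end{lemma}

\begin{proof}
For the second assertion, multiply the two denominators. For the first, it is then enough to consider a single $x\in K$. Choose a nonzero $D\in R$ such that $Dx$ is a root of a polynomial $z^n+r_1z^{n-1}+\dots+r_n$ with all $r_i\in R$. Then $|Dx|_v\le1$ on $\Omega_0$, and $|Dx|_v\le1+\sum_i|r_i|_v$ is bounded on $\Omega_\infty$.
\end{proof}

The next lemma generalizes the fact that an integer of absolute value at most $1/2$ is zero.

\begin{lemma}
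\label{small}
Let $x\in K$. If $|x|_v\le1$ for all $v\in\Omega_0$ and $|x|_v\le1/2$ for all $v\in\Omega_\infty$, then $x=0$.
\end{lemma}

\begin{proof}
Both $\Omega_0$ and $\Omega_\infty$ are stable under $\Gal(K/F)$, so the product $y\in F$ of the conjugates of $x$ over $F$ satisfies the same inequalities as $x$. For every irreducible element $\pi$ of the unique factorization domain $R$, the $\pi$-adic absolute value of $F$ extends to a member of $\Omega_0$. Hence $y\in R$.

If $\tau_1,\dots,\tau_p$ are algebraically independent points of the closed unit disk, then $t_j\mapsto\tau_j$ extends to an embedding $K\to\C$, and so $|y(\tau_1,\dots,\tau_p)|\le1/2$. Such tuples are dense in the closed unit polydisk, since each coordinate in turn need only avoid a countable set. Thus $|y|\le1/2$ on the polydisk. By Cauchy's inequalities, the coefficients of $y$ have absolute value at most $1/2$. They are integers, so $y=0$ and $x=0$.
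\end{proof}

\section{General results about the iterates}
\label{dynamics}

We begin with the leading terms.

\begin{lemma}
\label{leading}
For every $n\ge0$, the polynomials $a_n$ and $b_n$ are monic of degree $md^n$. If $a\neq b$ and $a-b$ has leading term $\gamma\l^{m-s}$, then $a_n-b_n$ has leading term $d^n\gamma\l^{md^n-s}$.
\end{lemma}

\begin{proof}
We use induction on $n$; put $e:=md^n\ge m$. For $i\le d-2$ we have $\deg(c_ia_n^i)\le m+(d-2)e<de$. So $a_{n+1}$ is monic of degree $de$, and likewise $b_{n+1}$. Next,
\[
a_{n+1}-b_{n+1}=(a_n-b_n)\Bigl(S_d+\sum_{i=1}^{d-2}c_iS_i\Bigr),
\qquad S_i:=\sum_{j=0}^{i-1}a_n^j\,b_n^{i-1-j}.
\]
The leading term of $S_i$ is $i\l^{(i-1)e}$. For $1\le i\le d-2$ we get $\deg(c_iS_i)\le m+(d-3)e<(d-1)e$. Hence the second factor has leading term $d\l^{(d-1)e}$, which completes the induction.
\end{proof}

\begin{prop}
\label{orbits}
The sets $\Prep(a)$ and $\{a_n(\l):\l\in\Prep(a),\ n\ge0\}$ are globally bounded subsets of $K$. The same holds for $b$.
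\end{prop}

\begin{proof}
Each $\l\in\Prep(a)$ is a root of some $a_n-a_{n'}$ with $n\ne n'$. This polynomial is nonzero by Lemma~\ref{leading}, so $\l\in K$.

Let $Z$ be the finite set consisting of $1$ and the coefficients of $a$ and of the $c_i$. For $v\in\Omega_0\cup\Omega_\infty$ let $H_v:=\max_{z\in Z}|z|_v$. Put $\kappa_v:=1$ on $\Omega_0$ and $\kappa_v:=d(m+1)$ on $\Omega_\infty$. Thus a sum of at most $d(m+1)$ terms has $v$-adic absolute value at most $\kappa_v$ times that of its largest term.

Fix $v$ and $\l\in\Prep(a)$, and write $x_n:=a_n(\l)$. As the orbit is finite, there is a least real number $T\ge1$ such that
\begin{equation}
\label{weights}
|\l|_v\le T^3\qquad\text{and}\qquad|x_n|_v\le T^{2m}\quad\text{for all }n\ge0.
\end{equation}
We claim that $T\le\kappa_vH_v$. This is clear if $T=1$. Otherwise one of the inequalities in \eqref{weights} is an equality.

\smallskip
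\noindent{\bf Case 1.} $|\l|_v=T^3$. Expand the right side of
\[
\l^m=x_0-\bigl(a(\l)-\l^m\bigr)
\]
into at most $m+1$ terms. Since $2m\le3m-1$, each has absolute value at most $H_vT^{3m-1}$. Hence $T^{3m}\le\kappa_vH_vT^{3m-1}$.

\smallskip
\noindent{\bf Case 2.} $|x_n|_v=T^{2m}$ for some $n$. Expand the right side of
\[
x_n^d=x_{n+1}-\sum_{i=0}^{d-2}c_i(\l)x_n^i
\]
into at most $1+(d-1)(m+1)$ terms. We have $|x_{n+1}|_v\le T^{2m}$, and $|\l^jx_n^i|_v\le T^{3m+2m(d-2)}=T^{2md-m}$ for $j\le m$ and $i\le d-2$. Both exponents are at most $2md-1$. Hence $T^{2md}\le\kappa_vH_vT^{2md-1}$.

\smallskip
This proves the claim. By Lemma~\ref{closure} there are $D$ and $C$ for which \eqref{bounded} holds on $Z$. The claim shows that $|D|_vT\le1$ if $v\in\Omega_0$, and $|D|_vT\le d(m+1)C$ if $v\in\Omega_\infty$. By \eqref{weights},
\[
|D^3\l|_v\le(|D|_vT)^3\qquad\text{and}\qquad|D^{2m}x_n|_v\le(|D|_vT)^{2m}.
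\]
Since $D$ and $C$ do not depend on $v$, $\l$ or $n$, both sets are globally bounded.
\end{proof}

\section{Proof of Theorem~\ref{main}: the direct implication}
\label{direct}

We assume that $a\ne b$ and prove that $\Lambda:=\Prep(a)\cap\Prep(b)$ is finite. With $\gamma$ and $s$ as in Lemma~\ref{leading}, both
\begin{equation}
\label{gn}
a_n(\l)\qquad\text{and}\qquad g_n(\l):=\frac{\l^s\bigl(a_n(\l)-b_n(\l)\bigr)}{d^n\gamma}
\end{equation}
are monic polynomials of degree $md^n$. By Proposition~\ref{orbits} and Lemma~\ref{closure}, the set of all the numbers
\[
\l,\qquad a_n(\l),\qquad d^ng_n(\l)=\gamma^{-1}\l^s\bigl(a_n(\l)-b_n(\l)\bigr)\qquad(\l\in\Lambda,\ n\ge0)
\]
is globally bounded. Let $D$ and $C$ satisfy \eqref{bounded} for this set. Now fix $n$ with $d^n\ge2C$, and put $e:=md^n$. For every $\l\in\Lambda$ we have
\begin{align}
|D\l|_v&\le1, & |Da_n(\l)|_v&\le1 && (v\in\Omega_0),\label{finite}\\
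|D\l|_v&\le C, & |Dg_n(\l)|_v&\le1/2 && (v\in\Omega_\infty).\label{infinite}
\end{align}
Choose a positive integer $u$ so large that
\begin{equation}
\label{choice}
eu\,C^e\,2^{-(u-1)/2}\le1/2,
\end{equation}
and put $N:=eu$. We show that $\#\Lambda<N$.

Suppose that $\l_1,\dots,\l_N\in\Lambda$ are distinct. Let $P\in K[\l]$ be any monic polynomial of degree $e$. The polynomials $\l^jP(\l)^q$, for $0\le j<e$ and $0\le q<u$, are monic, and their degrees $j+eq$ run through $0,1,\dots,N-1$. So column operations and Vandermonde's formula give
\begin{equation}
\label{vandermonde}
\det\bigl(\l_i^{\,j}P(\l_i)^q\bigr)=\prod_{i<i'}(\l_{i'}-\l_i),
\end{equation}
where the rows are indexed by $i$ and the columns by the pairs $(j,q)$, in order of increasing $j+eq$. Multiplying the column $(j,q)$ by $D^{j+q}$, we see that
\[
\Delta:=\det\bigl((D\l_i)^j\,(DP(\l_i))^q\bigr)
\]
is nonzero and does not depend on $P$.

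Take $P=a_n$. Then \eqref{finite} gives $|\Delta|_v\le1$ for all $v\in\Omega_0$.

Take $P=g_n$, and let $v\in\Omega_\infty$. By \eqref{infinite}, the entries in the column $(j,q)$ have absolute value at most $C^e2^{-q}$. The sum of $q$ over all $N$ columns is $N(u-1)/2$. Expanding the determinant and using \eqref{choice}, we obtain
\[
|\Delta|_v\le N!\,C^{eN}\,2^{-N(u-1)/2}\le\bigl(eu\,C^e\,2^{-(u-1)/2}\bigr)^N\le1/2.
\]

Lemma~\ref{small} now yields $\Delta=0$, a contradiction. Hence $\Lambda$ is finite. \qed

\section{Proof of Theorem~\ref{main}: the converse implication}
\label{converse}

If $a=b$, we have to show that $\Prep(a)$ is infinite. In \cite{GHT} this is deduced from Montel's theorem. We use instead the count behind the polynomial $abc$ theorem of Stothers \cite{Sto} and Mason; compare also \cite{DeM}.

\begin{prop}
The set $\Prep(a)$ is infinite.
\end{prop}

\begin{proof}
For $n\ge2$, consider the rational function $\varphi:=(a_n-a_0)/(a_1-a_0)$. By Lemma~\ref{leading} it has a pole of order $md^n-md>0$ at infinity, so its degree $\delta$ is at least $md^n-md$. By the Riemann-Hurwitz formula, $\varphi^{-1}(\{0,1,\infty\})$ contains at least $3\delta-(2\delta-2)=\delta+2$ distinct points of $\bP^1(\C)$. At each such point $\l\ne\infty$, two of the numbers $a_0(\l)$, $a_1(\l)$, $a_n(\l)$ are equal, so $\l\in\Prep(a)$. Therefore $\#\Prep(a)>md^n-md$ for every $n\ge2$.
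\end{proof}

This completes the proof of Theorem~\ref{main}.

\section{Further extensions}
\label{further}

As noted in \cite{GHT}, over $\Qbar$ one may replace preperiodic points by points of small canonical height. The same determinant gives this statement too. Let $h$ be the absolute logarithmic Weil height, and let $\hhat_\l(x):=\lim_{n\to\infty}d^{-n}h(f_\l^n(x))$. For a family \eqref{family} with algebraic coefficients, a theorem of Call and Silverman \cite[Theorem 3.1]{CS} provides a constant $C_1$ such that
\begin{equation}
\label{CS}
|\hhat_\l(x)-h(x)|\le C_1(1+h(\l))\qquad\text{for all }x,\l\in\Qbar.
\end{equation}

\begin{prop}
In the setting of Theorem~\ref{main}, suppose that $a$, $b$ and the $c_i$ lie in $\Qbar[\l]$, and that $a_k\ne b_\ell$. Then there is $\epsilon>0$ such that $\hhat_\l(a(\l))+\hhat_\l(b(\l))>\epsilon$ for all but finitely many $\l\in\Qbar$.
\end{prop}

\begin{proof}
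Since $\hhat_\l(a_k(\l))=d^k\hhat_\l(a(\l))$, and similarly for $b$, we may assume \eqref{normalization} and $a\ne b$. Let $\Lambda_n$ be the set of $\l\in\Qbar$ with $\hhat_\l(a(\l))+\hhat_\l(b(\l))\le d^{-n}$. Fix $j$ with $md^j>C_1$. For $\l\in\Lambda_0$, Lemma~\ref{leading} and \eqref{CS} give
\[
md^jh(\l)-O(1)\le h(a_j(\l))\le d^j+C_1(1+h(\l)),
\]
so $h$ is bounded on $\Lambda_0$. If $\l\in\Lambda_n\subset\Lambda_0$, then $a_n(\l)$ and $b_n(\l)$ have canonical height at most $1$. By \eqref{CS} again, there is a constant $C_2$, independent of $n$, that bounds the Weil heights of $\l$, $a_n(\l)$ and $d^ng_n(\l)$ for all $\l\in\Lambda_n$. Here $g_n$ is as in \eqref{gn}.

Suppose that $\Lambda_n$ is infinite. Put $e:=md^n$, let $u\ge1$, and choose $N=eu$ distinct points $\l_i\in\Lambda_n$. Let $W\ne0$ be the determinant \eqref{vandermonde}, and work in a number field containing the $\l_i$ and all the coefficients. At a finite place $v$, taking $P=a_n$ gives
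\[
\log|W|_v\le\sum_i\bigl(e\log^+|\l_i|_v+u\log^+|a_n(\l_i)|_v\bigr).
\]
At an infinite place, taking $P=g_n$ and extracting $d^{-nq}$ from the column $(j,q)$ gives
\[
\log|W|_v\le\log N!-\frac{N(u-1)}2\,n\log d+\sum_i\bigl(e\log^+|\l_i|_v+u\log^+|d^ng_n(\l_i)|_v\bigr).
\]
By the product formula,
\[
0\le N\log N-\frac{N(u-1)}2\,n\log d+N(e+2u)C_2.
\]
Dividing by $Nu$ and letting $u\to\infty$, we find that $n\log d\le4C_2$. So $\Lambda_n$ is finite for all larger $n$, and we may take $\epsilon=d^{-n}$ for any such $n$.
\end{proof}

\begin{remark}
Our argument depends on the cancellation of leading terms guaranteed by hypothesis (i). It does not reprove the classification in \cite[Theorem 1.3]{BD13}, where (i) is not assumed and polynomials commuting with an iterate of $f_\l$ enter the answer.
\end{remark}

\end{document}
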